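# Satisficing Equilibria Exist in Most Games: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pradelski and Tarbush showed that, outside an exponentially small fraction of $n$-agent games, there is a profile at which one agent plays a top-two response and everyone else best-responds. We prove this by comparing draws with and without replacement. The proof takes half a page and uses no outside result. It bounds the exceptional fraction by $e^{-(n+1)}$ for every $n$ and all numbers of actions. For $n\ge2$, no smaller bound holds for all numbers of actions.

*Keywords*: satisficing equilibrium, random games, negative dependence.

## 1 Introduction

A many-agent game drawn at random has no pure Nash equilibrium with probability close to $1/e$ (Arratia, Goldstein, and Gordon, 1989; Rinott and Scarsini, 2000). Pradelski and Tarbush (2024), henceforth PT, discovered that a very small concession removes nearly all of these failures. If any one agent may settle for her second-best response, then the fraction of games without an equilibrium is exponentially small in the number of agents, however many actions they have. Their proof approximates the whole distribution of the number of equilibria by the Chen–Stein method. Is there a direct reason for existence?

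We give one. At each action profile, record how each agent ranks her action against her alternatives. The profile is an equilibrium of the desired kind if its vector of ranks is $(1,\dots,1)$, or has a single $2$ and $1$s elsewhere. There are $n+1$ such vectors, and there are as many possible rank vectors as there are profiles. So, if the profiles in the profile set $\mathbf A$ had independent ranks, the probability of finding no equilibrium would be

$$\Big(1-\frac{n+1}{|\mathbf A|}\Big)^{|\mathbf A|}\le e^{-(n+1)} .$$

The ranks are not independent, because an agent uses each rank only once against given actions of the others. But this dependence works in our favor:

> Drawing ranks with replacement, instead of without, can only raise the probability that there is no equilibrium.

The calculation above is therefore already an upper bound, and no error term has to be estimated.

### 1.1 Overview of results

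In Section 3.1, we state PT's existence theorem (their Theorem 2) with explicit constants and with no restriction on the number of agents (Theorem 1). Its proof, in Appendix A.1, is the main contribution of this article. It rests on one inequality about drawing from an urn.

In Section 3.2, we apply the same argument to any monotone requirement on ranks (Theorem 2). This also recovers PT's Poisson approximation (their Theorem 6), with a smaller error. It follows that $(2,\dots,2)$-satisficing equilibria are missing only in a doubly exponentially small fraction of games (Corollary 1), and that Theorem 1 is tight (Corollary 2). None of these extensions is needed for Theorem 1.

### 1.2 Illustrative example and comparison with other approaches

Fix the actions of everyone except agent $i$, who has three actions. Suppose that all other agents best-respond at the first of the three resulting profiles. At the second, one of them plays her second-best response and the rest best-respond. At the third, two of them fail to best-respond.

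Then none of the three profiles is an equilibrium exactly when $i$'s ranks at them exceed $2$, $1$, and $0$, respectively. This has probability $\frac13\cdot\frac12=\frac16$ if her ranks are drawn without replacement, and $\frac13\cdot\frac23=\frac29$ if they are drawn with replacement. Without replacement, a failure at the first profile uses up a bad rank, which helps the second profile.

To our knowledge, PT's is the only earlier proof of the existence theorem. It invokes the Chen–Stein theorem and bounds the resulting error in four lemmas, one of which is a case analysis for pairs of neighboring profiles. The same method underlies the work of Stanford (2004) on top-$k$ responses in games with many actions, and of Pradelski and Tarbush (2025) on pure $\epsilon$-equilibria.

Two familiar shortcuts do not give the full theorem. Chebyshev's inequality yields only a bound of order $1/n$. Keeping only profiles that pairwise differ in at least two coordinates restores independence, but it retains at most $|\mathbf A|/\max_i m_i$ profiles, where $m_i$ is agent $i$'s number of actions. The resulting bound is not uniform in the numbers of actions.

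Our technique comes from the study of negative dependence. Replacing dependent variables by independent ones, one block at a time, is the device that Huber (1963) used for scores in round-robin tournaments (see also Malinovsky and Moon, 2022). Our comparison inequality can also be deduced from the negative association of random permutations (Joag-Dev and Proschan, 1983), for instance through Theorem 2 of Malinovsky and Rinott (2023), with action profiles in the role of contestants. We therefore do not claim the inequality as new. What we add is the observation that it yields the existence theorem, together with a proof that needs none of this theory.

## 2 Setup

We use PT's model. There are $n$ agents, and agent $i$ chooses from $A_i:=\{1,\dots,m_i\}$, where $m_i\ge2$. Write $\mathbf m:=(m_1,\dots,m_n)$ and $\mathbf A:=A_1\times\dots\times A_n$. An *$i$-line* is a set $\{(x,\mathbf a_{-i}):x\in A_i\}$, obtained by fixing the actions of all agents but $i$.

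A *game* gives each agent $i$ a preference relation $\succsim_i$ on $\mathbf A$ that orders every $i$-line strictly. The finite set of these games is $\mathbf G_{n,\mathbf m}$. Agent $i$'s *rank* at $\mathbf a$ is

$$r_i(\mathbf a):=1+|\{x\in A_i:(x,\mathbf a_{-i})\succ_i\mathbf a\}| .$$

**Definition** (Satisficing equilibrium; PT). Given positive integers $\mathbf k=(k_1,\dots,k_n)$, a profile $\mathbf a$ is a *$\mathbf k$-satisficing equilibrium* if $r_i(\mathbf a)\le k_i$ for every $i$.

By the *ranks of an $i$-line* we mean agent $i$'s ranks at the profiles on that line. Thus each number $r_i(\mathbf a)$ belongs to exactly one line.

**Observation 1.** *In a game drawn uniformly from $\mathbf G_{n,\mathbf m}$, the ranks of each $i$-line form a uniformly random permutation of $1,\dots,m_i$, independently across all lines of all agents.*

Indeed, relabeling the profiles of one $i$-line in $\succsim_i$ is a bijection of $\mathbf G_{n,\mathbf m}$ that permutes the ranks of that line and changes no other rank. Every assignment of permutations to lines therefore arises from equally many games.

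## 3 Structural properties

We first state the existence result and then its extensions. The proofs are in Appendix A.

### 3.1 Existence

**Theorem 1.** *Outside a fraction of at most $e^{-(n+1)}$ of games, there is a profile at which one agent plays a top-two response and the others best-respond. Formally, for every $n\ge1$ and every $\mathbf m\in\{2,3,\dots\}^n$,*

$$\left|\left\{g\in\mathbf G_{n,\mathbf m}:\ \begin{array}{l}g\text{ has a }\mathbf k\text{-satisficing equilibrium with}\\ k_i=2\text{ for some }i\text{ and }k_j=1\text{ for all }j\ne i\end{array}\right\}\right|\ \ge\ \big(1-e^{-(n+1)}\big)\,|\mathbf G_{n,\mathbf m}| .$$

PT's Theorem 2 asserts this inequality with $e^{-cn}$ in place of $e^{-(n+1)}$, for some $c>0$ and all $n\ge\bar n$. Theorem 1 gives it with $c=1$ and $\bar n=1$.

### 3.2 Distribution

Call a set $D\subseteq\prod_{i}\{1,\dots,m_i\}$ of rank vectors *monotone* if decreasing a coordinate of a vector in $D$, to any positive integer, gives another vector in $D$. Let $X_D$ be the number of profiles $\mathbf a$ with $(r_1(\mathbf a),\dots,r_n(\mathbf a))\in D$.

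**Theorem 2.** *Let $D$ be monotone, and draw a game uniformly from $\mathbf G_{n,\mathbf m}$. Then:*

*(a) $\Pr[X_D=0]\le e^{-|D|}$.*

*(b) For every set $Z$ of integers,*

$$\big|\Pr[X_D\in Z]-\Pr[\operatorname{Poisson}(|D|)\in Z]\big|\ \le\ \frac{1+\sum_i(m_i-1)}{\prod_i m_i}\,|D|^2\ \le\ \frac{n+1}{2^n}\,|D|^2 .$$

PT's Theorem 6 concerns the monotone set of rank vectors in which no coordinate exceeds $k$ and at most $d$ coordinates exceed $1$, all of the latter belonging to a given set $S$ of agents. The size of this set is their parameter $\psi(d,S,k)$. Part (b) thus implies their theorem, with $n+1$ in place of their factor $5nk^2\max_i m_i$.

Applying part (a) to the set of rank vectors bounded by $\mathbf k$ gives the following.

**Corollary 1.** *The fraction of games in $\mathbf G_{n,\mathbf m}$ with no $\mathbf k$-satisficing equilibrium is at most $\exp(-\prod_i\min\{k_i,m_i\})$. For $\mathbf k=(2,\dots,2)$, it is at most $e^{-2^n}$.*

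Next, apply part (b) to the $n+1$ rank vectors allowed in Theorem 1, with $m_1=\dots=m_n=m$. The error is at most $(n+1)^2(1+n(m-1))/m^n$, which vanishes as $m\to\infty$ if $n\ge2$.

**Corollary 2.** *For each $n\ge2$, the supremum over $\mathbf m$ of the exceptional fraction in Theorem 1 equals $e^{-(n+1)}$.*

## 4 Conclusion

Satisficing equilibria exist in most games because several rank vectors are acceptable, and because the dependence among ranks never lowers the chance that one of them occurs. Each acceptable vector contributes a factor $1/e$ to the bound on non-existence. Pure Nash equilibrium accepts one vector, and allowing a single second-best response adds $n$ more.

The argument uses the independence of rankings across lines. Games in which preferences are correlated across agents, or across the actions of opponents, would call for a further idea.

## A Technical Appendix

### A.1 Proof of Theorem 1

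We use one lemma, which we prove after the theorem.

**Lemma 1.** *Let $t_1,\dots,t_m\in\{0,\dots,m\}$, and let $(x_1,\dots,x_m)$ be a uniformly random permutation of $1,\dots,m$. Then*

$$\Pr[x_s>t_s\text{ for all }s]\ \le\ \prod_{s=1}^m\Big(1-\frac{t_s}{m}\Big).$$

*Proof of Theorem 1.* Call a profile $\mathbf a$ *good* if $\sum_i r_i(\mathbf a)\le n+1$. The good profiles are exactly the equilibria in the theorem. Let $F$ be the event that no profile is good.

Number the lines of all agents $1,\dots,L$. For $0\le h\le L$, let $P_h$ be the distribution of ranks in which the lines are independent, each of the first $h$ lines has independent uniform ranks, and each remaining line has a uniformly random permutation. By Observation 1, the fraction to be bounded is $P_0[F]$.

We claim that $P_{h-1}[F]\le P_h[F]$. Say that line $h$ is an $i$-line, and condition on the ranks of all other lines, which have the same distribution under $P_{h-1}$ and $P_h$. This determines which profiles off line $h$ are good. If any of them is good, then $F$ has conditional probability zero under both distributions. Otherwise, $F$ occurs exactly when every profile $\mathbf a$ on line $h$ satisfies

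$$r_i(\mathbf a)>t(\mathbf a):=\max\Big\{0,\ n+1-\sum_{j\ne i}r_j(\mathbf a)\Big\}.$$

The thresholds $t(\mathbf a)\in\{0,1,2\}$ are fixed by the conditioning. Hence the conditional probabilities of $F$ under $P_{h-1}$ and $P_h$ are the left and right sides of Lemma 1, which proves the claim.

Under $P_L$ all ranks are independent. The profiles are then good independently, each with probability $(n+1)/|\mathbf A|$. Therefore

$$P_0[F]\le P_L[F]=\Big(1-\frac{n+1}{|\mathbf A|}\Big)^{|\mathbf A|}\le e^{-(n+1)} .\qquad\blacksquare$$

*Proof of Lemma 1.* Relabel so that $t_1\ge\dots\ge t_m$, and draw $x_1,x_2,\dots$ in this order from an urn containing $1,\dots,m$. If the first $s-1$ draws exceed their thresholds, then they all exceed $t_s$, so the numbers $1,\dots,t_s$ are still in the urn. The next draw then exceeds $t_s$ with probability $1-\frac{t_s}{m-s+1}\le1-\frac{t_s}{m}$. Multiplying over $s$ gives the result. $\blacksquare$

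### A.2 Proof of Theorem 2

We keep the distributions $P_0,\dots,P_L$. For a profile $\mathbf a$ on the $i$-line being replaced, the threshold is now

$$t(\mathbf a):=|\{x:(x,\mathbf r_{-i}(\mathbf a))\in D\}| ,$$

where $\mathbf r_{-i}(\mathbf a)$ lists the other agents' ranks at $\mathbf a$. By monotonicity, the rank vector of $\mathbf a$ lies in $D$ if and only if $r_i(\mathbf a)\le t(\mathbf a)$.

*Proof of part (a).* Call a profile good if its rank vector lies in $D$. With the thresholds above, the proof of Theorem 1 applies unchanged and gives $\Pr[X_D=0]\le(1-|D|/|\mathbf A|)^{|\mathbf A|}\le e^{-|D|}$. $\blacksquare$

For part (b), we bound the effect of each replacement. By *distance* we mean total variation distance, the largest difference between the probabilities that two distributions assign to an event.

**Lemma 2.** *Let $t_s$ and $x_s$ be as in Lemma 1, and let $y_1,\dots,y_m$ be independent and uniform on $\{1,\dots,m\}$. The distributions of the sets $\{s:x_s\le t_s\}$ and $\{s:y_s\le t_s\}$ are at distance at most $\frac{2}{m^2}\sum_{u<s}t_ut_s$.*

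*Proof of part (b).* Let $p:=|D|/|\mathbf A|$, and suppose that line $h$ is an $i$-line. For distinct profiles $\mathbf a$ and $\mathbf b$ on it, the $2(n-1)$ ranks in $\mathbf r_{-i}(\mathbf a)$ and $\mathbf r_{-i}(\mathbf b)$ belong to distinct lines, since $a_i\ne b_i$. These ranks are therefore independent and uniform under both $P_{h-1}$ and $P_h$. It follows that $t(\mathbf a)$ and $t(\mathbf b)$ are independent, each with mean $|D|/\prod_{j\ne i}m_j=m_ip$.

Condition on the ranks of all lines other than $h$, which fixes the contribution to $X_D$ of the profiles off line $h$. Applying Lemma 2 and averaging, we find that the distributions of $X_D$ under $P_{h-1}$ and $P_h$ are at distance at most

$$\frac{2}{m_i^2}\binom{m_i}{2}(m_ip)^2=m_i(m_i-1)p^2 .$$

There are $|\mathbf A|/m_i$ lines for agent $i$. By the triangle inequality, the distributions of $X_D$ under $P_0$ and $P_L$ are at distance at most $|\mathbf A|p^2\sum_i(m_i-1)$.

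Under $P_L$, the count $X_D$ is a sum of $|\mathbf A|$ independent $\operatorname{Bernoulli}(p)$ variables. Each is at distance $p(1-e^{-p})\le p^2$ from $\operatorname{Poisson}(p)$, so their sum is within $|\mathbf A|p^2$ of $\operatorname{Poisson}(|D|)$. (This is the classical bound of Le Cam, 1960.) Adding the two distances gives the first inequality. The second holds because $(1+\sum_i(m_i-1))/\prod_i m_i$ is non-increasing in each $m_i$, and every $m_i\ge2$. $\blacksquare$

*Proof of Lemma 2.* Relabel so that $t_1\ge\dots\ge t_m$, and couple the two sequences as follows. Set $x_s:=y_s$ if $y_s\notin\{x_1,\dots,x_{s-1}\}$, and otherwise draw $x_s$ uniformly from the values outside $\{x_1,\dots,x_{s-1}\}$. Then $(x_1,\dots,x_m)$ is a uniformly random permutation, and $\Pr[x_s\ne y_s]=(s-1)/m$.

The construction treats the values $1,\dots,m$ symmetrically. Hence, conditional on $x_s\ne y_s$, each of $x_s$ and $y_s$ is uniform. The index $s$ thus lies in exactly one of the two sets with probability at most

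$$\frac{s-1}{m}\cdot\frac{2t_s}{m}\ \le\ \frac{2}{m^2}\sum_{u<s}t_ut_s ,$$

where the inequality holds because $t_s\ge1$ implies $t_u\ge1$ for all $u<s$. Summing over $s$ bounds the probability that the sets differ, and hence their distance. $\blacksquare$
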